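\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{mdframed}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{result}{Result}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Evict}{\textnormal{\textsf{EvictColor}}}
\newcommand{\Ec}{E_{\textnormal{\textsf{conflict}}}}

\title{A Short Proof of the Palette-Sparsification Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let each vertex of an $n$-vertex graph with maximum degree $\Delta$ sample $O(\log n)$ of the
colors $1,\ldots,\Delta+1$. The palette-sparsification theorem of Assadi, Chen, and Khanna
[SODA 2019] says that, with high probability, the sampled colors suffice to color the graph
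properly. The known proofs split the graph into sparse vertices and almost-cliques and develop
separate tools for each. Is the split necessary?

We show that it is not. An uncolored vertex tries a random color; if no neighbor has this color,
the vertex keeps it, and if exactly one neighbor has it, the vertex steals it with probability
$1/2$. Three short lemmas show that this process colors the whole graph before any vertex has tried
more than $O(\log n)$ colors. The only probabilistic inequalities used are Markov's inequality and
the union bound.

The same argument finds the coloring in near-linear time from the sparsified graph alone. It also
shows that $O(\log n)$ samples suffice for $(\deg+1)$ list-coloring, as conjectured by Ashvinkumar
and Kenney.
\end{abstract}

\section{Introduction}\label{sec:intro}

A graph with maximum degree $\Delta$ can be colored greedily with $\Delta+1$ colors, because the
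neighbors of a vertex can never block all of them. They can, however, block all but one, so the
greedy algorithm needs every vertex to have its entire palette at hand. Assadi, Chen, and
Khanna~\cite{ACK19} discovered that a coloring nevertheless survives when each palette is cut down
to $O(\log n)$ random colors. From this \emph{palette-sparsification theorem} they derived
streaming, sublinear-time, and massively parallel algorithms for $(\Delta+1)$ coloring.

The theorem is much easier to state than it has been to prove. The original argument and the later
ones~\cite{KK23,KK24,AK24} all begin with a sparse-dense decomposition of the graph. Assadi and
Yazdanyar~\cite{AY26} singled this out as a drawback, and obtained a simple proof by weakening the
statement. This leaves the following question.
\begin{quote}
\emph{Does the palette-sparsification theorem, at its full strength, have an elementary proof that
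treats all graphs and all vertices alike?}
\end{quote}
We give such a proof.

\subsection{Our Contributions}

Our main contribution is a new proof of the following result. It occupies
Section~\ref{sec:main} and relies on no outside theorem.

\begin{mdframed}
\begin{result}[The theorem of~\cite{ACK19}, with explicit constants]\label{res:main}
Let $G$ have $n$ vertices and maximum degree $\Delta$, and let $\delta\in(0,1)$. If every vertex
independently samples $\lceil 6\ln(4n^4/\delta)\rceil$ uniformly random colors from
$\{1,\ldots,\Delta+1\}$, then with probability at least $1-\delta$ the graph has a proper coloring
in which every vertex uses one of its samples.
\end{result}
\end{mdframed}

Taking $\delta=n^{-c}$ for any constant $c>0$ gives lists of size $O(\log n)$ and failure
probability $n^{-c}$, for all values of $\Delta$. The proof has two by-products, neither of which is
needed for Result~\ref{res:main}.

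\smallskip
\emph{Finding the coloring.} The proof is an algorithm, and it inspects only those edges whose
endpoints sampled a common color. Given these edges, it runs in $O(n\log^3 n)$ expected time
(Section~\ref{sec:sublinear}).

\smallskip
\emph{Arbitrary palettes.} Changing one line of the algorithm gives a more general theorem
(Section~\ref{sec:deg}).

\begin{result}\label{res:deg}
If each vertex $v$ has its own palette of at least $\deg(v)+1$ colors and samples $O(\log n)$ colors
from it, then with high probability the graph can be properly colored from the samples.
\end{result}

The best previous bound we know of is $O(\log^2 n)$ samples, due to Halld\'orsson, Kuhn, Nolin, and
Tonoyan~\cite{HKNT22}; see also Alon and Assadi~\cite{AA20} for two special cases with $O(\log n)$
samples. Result~\ref{res:deg} was conjectured by Ashvinkumar and Kenney~\cite[Section~1]{AK24}.

\subsection{Our Techniques}

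We color one more vertex in each of $n$ phases, and we count how many random colors each vertex
tries. Insisting on a color that no neighbor has would be too expensive, since the last vertex of
a clique would need about $\Delta$ tries. But more than half of the colors always appear on
\emph{at most one} neighbor. We therefore let a vertex take such a color and evict its holder, who
then has to look for a color in turn. The work of a phase is thus carried around the graph by a
random walk.

The difficulty is to show that these walks do not pile up anywhere. Our device is to carry out each
possible eviction with probability only $1/2$. Whatever the current coloring is, the walk then
stays where it is with probability at most $1/2$ and crosses any given edge with probability at
most $1/(2(\Delta+1))$. These are the transition probabilities of an ordinary lazy random walk. It
follows that the expected load of a colored vertex is at most the average load of its neighbors, so
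the load is largest where the walk can start. Starting at a random one of the $k$ uncolored
vertices makes this load $O(1/k)$, and $\sum_k 1/k=O(\log n)$.

\subsection{Related Work}

\emph{Other proofs.} The proof in~\cite{ACK19} builds on the decomposition of Harris, Schneider, and
Su~\cite{HSS16}. It colors the sparse vertices by creating slack, gives equal colors to
non-adjacent pairs inside almost-cliques, and finishes with matchings in random bipartite graphs.
Ashvinkumar and Kenney~\cite{AK24} instead construct a spread distribution on colorings and apply
the threshold theorem of Frankston, Kahn, Narayanan, and Park~\cite{FKNP21}. Their construction
still uses the decomposition, along with martingale concentration, the local lemma, and spread
matchings. Kahn and Kenney~\cite{KK23,KK24} use the decomposition to reach the sharp list size
$(1+o(1))\ln n$ for success probability $1-o(1)$. We do not recover their leading constant.

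Assadi and Yazdanyar~\cite{AY26} analyze the greedy algorithm in a random order, and
McGregor~\cite{McG26} simplifies their analysis further. These short arguments prove a weaker,
asymmetric statement: late vertices receive longer lists, and the \emph{average} list size is
$O(\log^2 n)$.

\smallskip
\emph{Sources of our ingredients.} The random order of the vertices is the one used in~\cite{AY26}.
Taking a color held by at most one neighbor, and the count showing that such colors are plentiful,
come from the dynamic coloring algorithm of Bhattacharya, Chakrabarty, Henzinger, and
Nanongkai~\cite{BCHN18}; Gil and Halld\'orsson~\cite{GH26} recently used color stealing in a
dynamic algorithm that needs no decomposition. Augmenting along a random walk from a random
unmatched vertex, with a harmonic sum for the total cost, is the method of Goel, Kapralov, and
Khanna~\cite{GKK13} for matchings in regular bipartite graphs. On a clique our process is
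essentially random-walk insertion for cuckoo hashing~\cite{FPSS05}. Reading the randomness from
one pre-sampled sequence per vertex follows Moser and Tardos~\cite{MT10}. Finally, related
recoloring processes are known to make $O(n\log\Delta)$ tries \emph{in total} in
expectation~\cite{CdS20,BLM+20}, whereas palette sparsification needs a bound at \emph{every}
vertex. To our knowledge, the halved eviction probability and the resulting per-vertex bound are
new.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.} Throughout, $G=(V,E)$ has $n$ vertices and maximum degree $\Delta$, and $N(v)$
is the set of neighbors of $v$. We write $q:=\Delta+1$ and $[q]:=\{1,\ldots,q\}$. Given a partial
coloring of $G$, a color is \emph{free} for $v$ if no neighbor of $v$ has it, and \emph{unique} for
$v$ if exactly one neighbor of $v$ has it.

\paragraph{Tapes.} Give every vertex $v$ a \emph{tape}, an infinite sequence of uniformly random
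colors from $[q]$, with all entries of all tapes independent. For an integer $\ell\ge1$, let $L(v)$
consist of the first $\min\{\ell,q\}$ distinct colors on the tape of $v$. By symmetry, the sets
$L(v)$ are independent, uniformly random subsets of $[q]$ of that size. Each $L(v)$ contains the
first $\ell$ entries of its tape. A coloring that uses only the first $\ell$ entries of each tape
therefore serves for sampling both with and without replacement.

\section{The Palette-Sparsification Theorem}\label{sec:main}

The following theorem implies Result~\ref{res:main}, since $\ln(6/5)>1/6$.

\begin{theorem}\label{thm:main}
Let $G$ be an $n$-vertex graph with maximum degree $\Delta$, and let $\ell\ge 1$ be an integer.
Independently for each vertex $v$, let $L(v)$ be a uniformly random subset of $[\Delta+1]$ of size
$\min\{\ell,\Delta+1\}$. With probability at least $1-4n^4(5/6)^{\ell}$, there is a proper coloring
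of $G$ that gives each vertex $v$ a color from $L(v)$. The same holds if $L(v)$ consists of $\ell$
independent uniform samples from $[\Delta+1]$.
\end{theorem}

We generate the lists from tapes as in Section~\ref{sec:prelim}, and run the following procedure.

\begin{mdframed}
\Evict: Start with all vertices uncolored. For $k=n,n-1,\ldots,1$, run \emph{phase $k$}:
\begin{enumerate}[leftmargin=18pt]
\item Choose an uncolored vertex uniformly at random, call it the \emph{root}, and give it a token.
\item Until the phase ends, the vertex $v$ holding the token takes a \emph{step}. It reads the next
unread color $c$ on its tape and tosses a fair coin, with one of three outcomes.
\begin{description}[leftmargin=12pt]
\item[Stop.] If $c$ is free for $v$, then $v$ takes the color $c$ and the phase ends.
\item[Move.] If $c$ is unique for $v$ and the coin shows heads, then the neighbor $u$ that has color
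$c$ becomes uncolored, $v$ takes the color $c$, and the token passes to $u$.
\item[Stay.] Otherwise nothing changes.
\end{description}
\end{enumerate}
\end{mdframed}

The partial coloring is always proper, and every colored vertex has a color that it has read from
its own tape. The token only ever passes to a vertex that was colored just before. Hence, if $U$ is
the uncolored set at the start of a phase and $r$ is the root, the vertices of $U\setminus\{r\}$
take no steps in that phase, and they are exactly the uncolored vertices when it ends. In
particular, phase $k$ starts with $k$ uncolored vertices. It remains to show that all phases end and
that no vertex is likely to take more than $\ell$ steps in total.

By the \emph{history} we mean the roots chosen, the tape entries read, and the coins tossed so far.
In Parts One to Three we fix a phase $k$ and condition on an arbitrary history of the earlier
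phases. Let $U$ be the uncolored set at the start of this phase, and let $X_v$ be the number of
steps that $v$ takes during it.

\subsection{Part One: A Single Step}

\begin{lemma}\label{lem:step}
Conditioned on any history that leaves the token at $v$, the next step
\begin{enumerate}[label=\textnormal{(\roman*)},itemsep=0pt]
\item stops with probability at least $1/q$;
\item moves the token to any given neighbor of $v$ with probability at most $1/(2q)$;
\item stays with probability at most $1/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The color $c$ is read from a new entry, so it is uniform in $[q]$ given the history. Some color is
free because $v$ has at most $q-1$ neighbors, which gives (i). A move to $u$ requires that $c$ be
the color of $u$ and that the coin show heads, which gives (ii). For (iii), suppose that $f$ colors
are free and $s$ are unique for $v$. Each remaining color is on at least two neighbors of $v$, so
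\[
s+2(q-f-s)\le q-1, \qquad\text{that is,}\qquad 2f+s\ge q+1 .
\]
The step stops or moves with probability $(f+s/2)/q$, which is therefore more than $1/2$.
\end{proof}

\subsection{Part Two: The Token Rarely Returns}

\begin{lemma}\label{lem:return}
For every vertex $v$,
\[
\Ex[X_v]\le 3\Pr[X_v\ge1] \qquad\text{and}\qquad \Ex\big[(6/5)^{X_v}\big]\le 1+\Ex[X_v].
\]
In particular, the phase ends with probability one.
\end{lemma}

\begin{proof}
Condition on any history that leaves the token at a vertex other than $v$, and let $p$ be the
probability that the token reaches $v$ later in the phase. By Lemma~\ref{lem:step}(i) and~(ii), each
step taken before the token reaches $v$ is at least twice as likely to stop as to move to $v$.
Summing over these steps, the phase stops without reaching $v$ with probability at least $2p$. Thus
$p+2p\le1$, and $p\le1/3$.

Now condition on any history at which $v$ is about to take a step. By Lemma~\ref{lem:step}(iii),
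this step stops or moves with probability at least $1/2$. In either case, with probability at least
$2/3$, the vertex $v$ takes no further step in the phase. So each step of $v$ is its last with
conditional probability at least $1/3$, and
\[
\Pr[X_v\ge j]\le (2/3)^{j-1}\Pr[X_v\ge1]\qquad\text{for all } j\ge1 .
\]
Summing over $j$ gives the first inequality. For the second,
\[
\Ex\big[(6/5)^{X_v}\big]=1+\frac15\sum_{j\ge1}(6/5)^{j-1}\Pr[X_v\ge j]
\le 1+\frac{\Pr[X_v\ge1]}{5}\sum_{j\ge1}(4/5)^{j-1}=1+\Pr[X_v\ge1],
\]
and $\Pr[X_v\ge1]\le\Ex[X_v]$.
\end{proof}

\subsection{Part Three: The Load Is Spread Out}

\begin{lemma}\label{lem:load}
For every vertex $v$, we have $\Ex[X_v]\le 3/k$.
\end{lemma}

\begin{proof}
Write $a(v):=\Ex[X_v]$ and $M:=\max_v a(v)$. Then $M$ is finite by Lemma~\ref{lem:return}, and
positive because the root takes a step.

A vertex $v\in U$ takes a step only if it is the root, which has probability $1/k$. So
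$a(v)\le3/k$ by Lemma~\ref{lem:return}.

A vertex $v\notin U$ is not the root, so each of its steps comes immediately after a stay at $v$ or
a move to $v$ from a neighbor. By Lemma~\ref{lem:step}, the expected number of stays at $v$ is at
most $a(v)/2$, and the expected number of moves from $u$ to $v$ is at most $a(u)/(2q)$. Hence
\begin{equation}\label{eq:average}
a(v)\le\frac{a(v)}{2}+\sum_{u\in N(v)}\frac{a(u)}{2q},
\qquad\text{and so}\qquad a(v)\le\frac{\Delta}{q}\cdot M<M .
\end{equation}
The maximum $M$ is therefore attained in $U$, where it is at most $3/k$.
\end{proof}

\subsection{Wrap-Up: Proof of Theorem~\ref{thm:main}}

By Lemma~\ref{lem:return}, with probability one \Evict\ ends with a proper coloring of all of $G$.
Let $T_v$ be the total number of steps that $v$ takes. By Lemmas~\ref{lem:return}
and~\ref{lem:load}, whatever happened before phase $k$, this phase multiplies the expectation of
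$(6/5)^{\text{steps of $v$ so far}}$ by at most $1+3/k$. Therefore
\[
\Ex\big[(6/5)^{T_v}\big]\le\prod_{k=1}^{n}\Big(1+\frac3k\Big)=\frac{(n+1)(n+2)(n+3)}{6}\le4n^3 .
\]
Markov's inequality gives $\Pr[T_v>\ell]\le4n^3(5/6)^\ell$. By a union bound, with probability at
least $1-4n^4(5/6)^\ell$, every vertex reads at most $\ell$ entries of its tape. On this event, the
final color of every vertex $v$ lies in $L(v)$. \qed

\section{Sublinear Algorithms for $(\Delta+1)$ Coloring}\label{sec:sublinear}

The sublinear algorithms of~\cite{ACK19} first collect the set $\Ec$ of edges $(u,v)$ with
$L(u)\cap L(v)\neq\emptyset$. To color the graph in polynomial time, they also compute an
approximate sparse-dense decomposition. The procedure \Evict\ makes this second task unnecessary.

\begin{corollary}\label{cor:alg}
Given $\Ec$ and the first $\ell$ entries of each tape, a proper $(\Delta+1)$ coloring of $G$ can be
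found with probability at least $1-4n^4(5/6)^\ell$ in $O(\ell\cdot(n+|\Ec|))$ time. Moreover,
$\Ex|\Ec|\le n\ell^2/2$, so for $\ell=O(\log n)$ the expected time is $O(n\log^3n)$.
\end{corollary}

\begin{proof}
Run \Evict, and give up if some vertex needs more than $\ell$ entries. When $v$ reads a color $c$,
any neighbor $u$ with color $c$ satisfies $c\in L(u)\cap L(v)$. A step of $v$ can thus be carried out
by scanning the edges of $\Ec$ at $v$, and $v$ takes at most $\ell$ steps. The success probability
was bounded in the proof of Theorem~\ref{thm:main}. Finally, each of the at most $n\Delta/2$ edges
of $G$ belongs to $\Ec$ with probability at most $\ell^2/q$.
\end{proof}

\section{Palette Sparsification for $(\deg+1)$ List-Coloring}\label{sec:deg}

We now prove Result~\ref{res:deg} in the following form.

\begin{theorem}\label{thm:deg}
Let each vertex $v$ of an $n$-vertex graph $G$ have a finite palette $S(v)$ of size
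$q_v\ge\deg(v)+1$, and let $\ell\ge1$ be an integer. Independently for each $v$, let $L(v)$ be a
uniformly random subset of $S(v)$ of size $\min\{\ell,q_v\}$. With probability at least
$1-n(en)^{12}(5/6)^\ell$, there is a proper coloring of $G$ that gives each vertex $v$ a color from
$L(v)$.
\end{theorem}

\begin{proof}
Fill the tape of $v$ with independent uniform colors from $S(v)$, and generate $L(v)$ from it as
before. For $i\ge0$, let \emph{level $i$} be the set $V_i:=\{v: 2^i\le q_v<2^{i+1}\}$. Run \Evict\
with one change: the root is chosen uniformly among the uncolored vertices of the lowest level that
still has any.

Counting only colors of $S(v)$, the proof of Lemma~\ref{lem:step} goes through with $q_v$ in place
of $q$. Lemma~\ref{lem:return} also holds unchanged, since its proof uses (i) and~(ii) only to
compare the probabilities of stopping and of moving within a single step.

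Each phase removes exactly its root from the uncolored set. The phases can therefore be indexed in
advance by pairs $(i,k)$, with $i$ increasing and $k=|V_i|,\ldots,1$. At the start of phase $(i,k)$,
the levels below $i$ are colored, level $i$ has $k$ uncolored vertices, and the levels above $i$ are
uncolored. Vertices above level $i$ take no steps in this phase.

Fix phase $(i,k)$ and the history before it. Put $b(v):=\Ex[X_v]/q_v$ and $M:=\max_v b(v)$, which is
finite and positive. If $v$ is uncolored at the start of the phase, then either $v$ is above level
$i$ and $b(v)=0$, or $v\in V_i$ and $b(v)\le3/(2^ik)$ by Lemma~\ref{lem:return}. If $v$ is colored,
then as in~\eqref{eq:average},
\[
\Ex[X_v]\le\frac{\Ex[X_v]}{2}+\sum_{u\in N(v)}\frac{\Ex[X_u]}{2q_u},
\qquad\text{and so}\qquad
b(v)\le\frac{1}{q_v}\sum_{u\in N(v)}b(u)\le\frac{\deg(v)}{q_v}\cdot M<M .
\]
Hence $M\le3/(2^ik)$, that is, $\Ex[X_v]\le3q_v/(2^ik)$ for every $v$.

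A vertex $v\in V_j$ takes steps only in phases with $i\ge j$, and
$\sum_{i\ge j}q_v/2^i=2q_v/2^j<4$. By Lemma~\ref{lem:return}, its total number of steps $T_v$
satisfies
\[
\Ex\big[(6/5)^{T_v}\big]\le\prod_{i\ge j}\prod_{k=1}^{|V_i|}\Big(1+\frac{3q_v}{2^ik}\Big)
\le\exp\Big(12\sum_{k=1}^n\frac1k\Big)\le(en)^{12}.
\]
By Markov's inequality and a union bound, with probability at least $1-n(en)^{12}(5/6)^\ell$ no
vertex takes more than $\ell$ steps, and then every vertex $v$ ends with a color from $L(v)$.
\end{proof}

Two stronger conjectures about $(\deg+1)$ list-coloring are not settled by this argument: that
$(1+o(1))\ln n$ samples suffice~\cite{KK24}, and that there is an $O(1/\deg(v))$-spread distribution
on the colorings~\cite{AK24}.

\begin{thebibliography}{99}

\bibitem{AA20}
N.~Alon and S.~Assadi.
\newblock Palette sparsification beyond $(\Delta+1)$ vertex coloring.
\newblock In {\em APPROX/RANDOM}, 2020. arXiv:2006.10456.

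\bibitem{AK24}
V.~Ashvinkumar and C.~Kenney.
\newblock Palette sparsification via FKNP.
\newblock arXiv:2408.12835, 2024.

\bibitem{ACK19}
S.~Assadi, Y.~Chen, and S.~Khanna.
\newblock Sublinear algorithms for $(\Delta+1)$ vertex coloring.
\newblock In {\em SODA}, 2019. arXiv:1807.08886.

\bibitem{AY26}
S.~Assadi and H.~Yazdanyar.
\newblock Simple sublinear algorithms for $(\Delta+1)$ vertex coloring via asymmetric palette
sparsification.
\newblock {\em TheoretiCS}, 5, 2026. arXiv:2502.17629.

\bibitem{BLM+20}
D.~Bertschinger, J.~Lengler, A.~Martinsson, R.~Meier, A.~Steger, M.~Truji\'c, and E.~Welzl.
\newblock An optimal decentralized $(\Delta+1)$-coloring algorithm.
\newblock arXiv:2002.05121, 2020.

\bibitem{BCHN18}
S.~Bhattacharya, D.~Chakrabarty, M.~Henzinger, and D.~Nanongkai.
\newblock Dynamic algorithms for graph coloring.
\newblock In {\em SODA}, 2018. arXiv:1711.04355.

\bibitem{CdS20}
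D.~Chakrabarty and P.~de~Supinski.
\newblock On a decentralized $(\Delta+1)$-graph coloring algorithm.
\newblock In {\em SOSA}, 2020. arXiv:1910.13900.

\bibitem{FPSS05}
D.~Fotakis, R.~Pagh, P.~Sanders, and P.~Spirakis.
\newblock Space efficient hash tables with worst case constant access time.
\newblock {\em Theory of Computing Systems}, 38(2), 2005.

\bibitem{FKNP21}
K.~Frankston, J.~Kahn, B.~Narayanan, and J.~Park.
\newblock Thresholds versus fractional expectation-thresholds.
\newblock {\em Annals of Mathematics}, 194(2), 2021.

\bibitem{GH26}
Y.~Gil and M.~M. Halld\'orsson.
\newblock Dynamic $(\Delta+1)$-coloring against an adaptive adversary: Faster, simpler, worst-case,
and bounded recourse.
\newblock arXiv:2610.26182, 2026.

\bibitem{GKK13}
A.~Goel, M.~Kapralov, and S.~Khanna.
\newblock Perfect matchings in $O(n\log n)$ time in regular bipartite graphs.
\newblock {\em SIAM Journal on Computing}, 42(3), 2013.

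\bibitem{HKNT22}
M.~M. Halld\'orsson, F.~Kuhn, A.~Nolin, and T.~Tonoyan.
\newblock Near-optimal distributed degree+1 coloring.
\newblock In {\em STOC}, 2022.

\bibitem{HSS16}
D.~G. Harris, J.~Schneider, and H.-H. Su.
\newblock Distributed $(\Delta+1)$-coloring in sublogarithmic rounds.
\newblock In {\em STOC}, 2016.

\bibitem{KK23}
J.~Kahn and C.~Kenney.
\newblock Asymptotics for palette sparsification.
\newblock arXiv:2306.00171, 2023.

\bibitem{KK24}
J.~Kahn and C.~Kenney.
\newblock Asymptotics for palette sparsification from variable lists.
\newblock arXiv:2407.07928, 2024.

\bibitem{McG26}
A.~McGregor.
\newblock Asymmetric palette sparsification, slightly simplified.
\newblock arXiv:2608.12289, 2026.

\bibitem{MT10}
R.~A. Moser and G.~Tardos.
\newblock A constructive proof of the general Lov\'asz local lemma.
\newblock {\em Journal of the ACM}, 57(2), 2010.

\end{thebibliography}

\end{document}
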